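\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\vs}{\varsigma}

\title{Optimal path regularity for the nonlinear\\ stochastic wave equation in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We consider the wave equation on $\R^3$ with Lipschitz coefficients, driven by a Gaussian noise that is white in time. Its spatial covariance is any non-negative measure satisfying Dalang's condition. We prove that the solution is jointly H\"older continuous with the same exponents as the solution of the linear equation, and that these exponents are optimal for the nonlinear equation itself. No smoothness of the covariance is needed. This answers a question of Hu, Huang and Nualart. When the covariance is $|x|^{-\beta}$ times a locally Lipschitz function, we show that the uniform modulus of continuity has the exact order $h^{1-\beta/2}\sqrt{\log(1/h)}$. An example shows that the moment estimates fail in every dimension $d\ge4$.

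\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{swe}
\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u=\sigma(u)\dot W+b(u),\qquad
u(0,\cdot)=v_0,\quad \frac{\partial u}{\partial t}(0,\cdot)=\tilde v_0,
\end{equation}
on $[0,T]\times\R^3$, with $\sigma$ and $b$ Lipschitz. The centered Gaussian noise $\dot W$ is white in time, and its spatial covariance is a non-negative, non-negative definite tempered measure $\Gamma$ with spectral measure $\mu$. We always assume Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$, under which there is a random field solution \cite{D,DQ}. Set
\begin{equation}\label{index}
\tau_*=\sup\Big\{\tau\in[0,1]:\ \int_{\R^3}\frac{\mu(d\xi)}{(1+|\xi|^2)^{1-\tau}}<\infty\Big\}.
\end{equation}
For additive noise, H\"older regularity is governed by this index; see Khoshnevisan and Sanz-Sol\'e \cite{KS}. The solution of the nonlinear heat equation is also H\"older continuous in space of every order below $\tau_*$ \cite{SS}.

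For \eqref{swe}, the known results require more of the noise. Dalang and Sanz-Sol\'e \cite{DS} take $\Gamma(dx)=\varphi(x)|x|^{-\beta}dx$, where $0<\beta<2$, $\varphi$ is bounded and positive, and $\nabla\varphi$ is bounded and $\delta$-H\"older. They assume that $v_0\in C^2$ and that $\Delta v_0$ and $\tilde v_0$ are H\"older of orders $\gamma_1$ and $\gamma_2$. Their main theorem gives joint H\"older continuity of every order below
\begin{equation}\label{DSexp}
\gamma_1\wedge\gamma_2\wedge\frac{2-\beta}2\wedge\frac{1+\delta}2 .
\end{equation}
They prove that $(2-\beta)/2$ is optimal when $\sigma\equiv1$, $b\equiv0$ and $\varphi\equiv1$.

Hu, Huang and Nualart \cite{HHN} treat covariance densities whose first and second differences satisfy integral bounds. They also give a spectral criterion for regularity in space, which requires the Fourier transform of $|\xi|^{2\tau}\mu(d\xi)$ to be non-negative. The recent estimates of Huang and Tao \cite{HT} again rest on bounds for differences of the density. For fractional noise with Hurst indices $H_1,H_2,H_3$, the exponents in \cite{HHN} must be smaller than $H_i-\frac12$, a restriction that is absent in the linear case. Those authors ask whether it is caused by the nonlinearity. The exact modulus of continuity was found by Lee and Xiao \cite{LX} for the linear equation with Riesz covariance.

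We prove three results. Suppose that $\nabla v_0$ and $\tilde v_0$ are locally $\gamma$-H\"older.

\smallskip
{\em The optimal exponent for every covariance.} With no further hypothesis on $\Gamma$, which may be singular, $u$ is jointly H\"older continuous of every order
\[
\alpha<\gamma\wedge\tau_*
\]
(Theorem \ref{main}, which also contains an endpoint estimate in Besov norms). Near a point where $\sigma(u)\neq0$, it is a.s.\ not H\"older continuous of any order above $\tau_*$ (Theorem \ref{necessity}). In particular, $\gamma_1$ and $(1+\delta)/2$ can be deleted from \eqref{DSexp}, and the restrictions $H_i-\frac12$ in \cite{HHN} are not needed.

\smallskip
{\em The exact order of the modulus.} Let $\Gamma(dx)=\varphi(x)|x|^{-\beta}dx$ with $\varphi$ locally Lipschitz and $\varphi(0)>0$. This covers all the covariances of \cite{DS}. If $\gamma\ge(2-\beta)/2$, then a.s.\ the modulus of continuity of $u$ lies between two positive multiples of
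\[
h^{(2-\beta)/2}\sqrt{\log(1/h)}
\]
as $h\downarrow0$, on every bounded open set where $\sigma(u)\not\equiv0$ (Theorems \ref{upper} and \ref{lower}). The coefficients are only assumed to be Lipschitz.

\smallskip
{\em The range of dimensions.} The first result includes dimensions 1 and 2. Its moment estimates fail in each dimension $d\ge4$, even for Riesz covariances and smooth initial data (Theorem \ref{high}).

\smallskip
Three ideas are involved. In \cite{DS,HHN}, increments of the fundamental solution are transferred to the covariance, which therefore has to be regular. We place them on the autocorrelation of a weighted spherical measure, which is smooth away from the origin when the weight is smooth. Secondly, we interpolate the resulting $L^\infty$ bound with the $L^2$ bound of Dalang and Mueller \cite{DM}, as is classical for spherical means \cite{St}. This shows that the stochastic integral gains a little regularity in every $L^p$, and finitely many iterations reach the optimal exponent. Thirdly, the exact modulus requires a bound on quadratic variations with no logarithmic loss. We obtain one by showing that mean squares of increments of $u$ over spheres are controlled simultaneously for all spheres.

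We do not determine the exact modulus for arbitrary $\Gamma$. Also, our example for $d\ge4$ has non-constant initial data. It does not settle the stationary case, where Conus and Dalang \cite{CD} proved H\"older continuity for affine $\sigma$.

Section \ref{s2} contains preliminaries. Section \ref{s3} treats the stochastic integral and Section \ref{s4} the solution. The lower bounds and the example are in Section \ref{s5}. The deterministic estimates on spherical measures are proved in Section \ref{s6}, which uses only Section \ref{s2}.

\section{The covariance measure and the fundamental solution}\label{s2}

We write $\hat\nu(\xi)=\int e^{-i\xi\cdot x}\nu(dx)$ and normalize $\mu$ by $\int\phi\,d\Gamma=\int\hat\phi\,d\mu$. For a function or a measure $\nu$, we set $D_z\nu=\nu(\cdot+z)-\nu$ and denote its reflection by $\check\nu$. The closed ball with center $x$ and radius $R$ is $B_R(x)$, and $B_R=B_R(0)$.

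\subsection{The covariance measure}

Let $p_\ep$ be the Gaussian density with Fourier transform $e^{-\ep|\xi|^2}$, and let $\Gamma_\ep=\Gamma*p_\ep\ge0$. For a finite signed measure $\nu$, monotone convergence gives
\begin{equation}\label{norm}
\|\nu\|_\cH^2:=\int|\hat\nu|^2d\mu=\lim_{\ep\downarrow0}\int\Gamma_\ep\,d(\nu*\check\nu).
\end{equation}
Let $\cH$ be the Hilbert space obtained by completing the test functions for this semi-norm. By mollification, $\nu$ defines an element of $\cH$ when \eqref{norm} is finite. The norm is translation invariant.

For $h>0$, set $U_h(x)=\int_0^\infty e^{-s/h^2}p_s(x)\,ds=e^{-|x|/h}/(4\pi|x|)$ and
\begin{equation}\label{theta}
\Theta(h)^2=\int\frac{\mu(d\xi)}{h^{-2}+|\xi|^2}=\int U_h\,d\Gamma .
\end{equation}
Then $\Theta$ is non-decreasing and $\Theta(h)/h$ is non-increasing.

\begin{lemma}\label{pos}
If $|\nu|\le\nu'$, then $\|\nu\|_\cH\le\|\nu'\|_\cH$. Moreover, for $z,\zeta\in\R^3$,
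\[
\int U_h(y+z)\Gamma_\ep(y)\,dy\le\Theta(h)^2,\qquad
\int\frac{\mu(d\eta)}{h^{-2}+|\zeta-\eta|^2}\le\Theta(h)^2 .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{norm}. The two integrals are equal to $\int\cos(z\cdot\xi)e^{-\ep|\xi|^2}\hat U_h(\xi)\mu(d\xi)$ and $\int\cos(\zeta\cdot x)U_h(x)\Gamma(dx)$, respectively.
\end{proof}

\begin{assump}\label{A}
The number $\tau\in(0,1)$ is such that $\Theta(h)\le Ch^\tau$ for $0<h\le1$.
\end{assump}

This holds for every $\tau\in(0,\tau_*)$, because $h^{-2}+|\xi|^2\ge h^{-2\tau}(1+|\xi|^2)^{1-\tau}$ for $h\le1$. It fails for $\tau>\tau_*$, as one sees by summing $\mu(B_R)\le2R^2\Theta(1/R)^2$ over dyadic shells. The next assumption is used only for the exact modulus.

\begin{assump}\label{B}
$\Gamma(dx)=f(x)dx$ with $f(x)=\varphi(x)|x|^{-\beta}$, where $0<\beta<2$, $\varphi$ is locally Lipschitz and $\varphi(0)>0$. In this case we set $\tau=(2-\beta)/2$.
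\end{assump}

Under Assumption \ref{B}, on every bounded set,
\begin{equation}\label{fb}
f(x)\le C|x|^{-\beta},\qquad|\nabla f(x)|\le C|x|^{-\beta-1}.
\end{equation}

\begin{example}\label{ex}
(a) The contribution of $\{|x|\ge r_0\}$ to $\int U_h\,d\Gamma$ is $O(e^{-r_0/h})$. So if $\Gamma(dx)\le C|x|^{-\beta}dx$ near the origin, Assumption \ref{A} holds with $\tau=(2-\beta)/2$. Under Assumption \ref{B} we also have $\Theta(h)\ge ch^\tau$ for $h\le1$.

(b) Fractional noise has covariance density $\prod_i|x_i|^{2H_i-2}$, with $\frac12<H_i<1$ and $\sum_iH_i>2$. By scaling, $\Theta(h)=ch^{\tau_*}$ with $\tau_*=\sum_iH_i-2$.

(c) A noise on $\R$ or $\R^2$ is a noise on $\R^3$ that is constant in the remaining variables. The equations in dimensions 1 and 2 are therefore special cases of \eqref{swe}.
\end{example}

\subsection{Increments of the fundamental solution}

Let $\vs_{x,r}$ be the uniform probability measure on the sphere $S(x,r)$ with center $x$ and radius $r$. The fundamental solution is $G(r)=r\vs_{0,r}$, with Fourier transform $\sin(r|\xi|)/|\xi|$. Set $G_{r,x}=r\vs_{x,r}$, so that $\|G_{r,x}\|_\cH^2\le2\Theta(r)^2$. Throughout, $0<r\le T$.

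For a Borel function $F$, consider the measure
\[
\cT_{r,z}F(x)=F\cdot(G_{r,x+z}-G_{r,x}).
\]
It is a translate of $(D_zF)G_{r,x}-D_z(FG_{r,x})$. Hence
\begin{equation}\label{split}
\|\cT_{r,z}F(x)\|_\cH\le\|D_z(FG_{r,x})\|_\cH+\|(D_zF)G_{r,x}\|_\cH .
\end{equation}
This is a form of the change of variables introduced in \cite{DS}. The first bound in the next lemma is essentially that of \cite{DM}.

\begin{lemma}\label{ends}
We have
\[
\|\cT_{r,z}F\|_{L^2(\R^3;\cH)}\le\sqrt5\,\Theta(|z|)\|F\|_{L^2},\qquad
\|\cT_{r,z}F\|_{L^\infty(\R^3;\cH)}\le C\|F\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The Fourier transform of $\cT_{r,z}F(x)$ at $\eta$ is $D_z\big(G(r)*(e^{-i\eta\cdot}F)\big)(x)$. By Plancherel's identity in $x$, the square of the first norm is
\[
(2\pi)^{-3}\int d\zeta\,|\hat F(\zeta)|^2\int\mu(d\eta)\,|e^{iz\cdot(\zeta-\eta)}-1|^2\,\frac{\sin^2(r|\zeta-\eta|)}{|\zeta-\eta|^2}.
\]
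The last integrand is at most $5/(|z|^{-2}+|\zeta-\eta|^2)$. Both bounds now follow from Lemma \ref{pos}.
\end{proof}

\section{Besov regularity of the stochastic integral}\label{s3}

As in \cite{DQ}, we regard the noise as a cylindrical Wiener process $W$ on $\cH$, with filtration $(\mathcal F_t)$. For a predictable square integrable $\cH$-valued process $g$, the integral $\int_0^t\langle g(s),dW_s\rangle$ is a continuous martingale with quadratic variation $\int_0^t\|g(s)\|_\cH^2ds$.

In this section Assumption \ref{A} is in force. We fix $p\ge2$ and predictable random fields $Z,\tilde Z$ whose $p$-th moments are bounded on $[0,T]\times\R^3$. Set $v=I+J$, where
\begin{equation}\label{IJ}
I(t,x)=\int_0^t\langle Z(s)G_{t-s,x},dW_s\rangle,\qquad
J(t,x)=\int_0^t\big(G(t-s)*\tilde Z(s)\big)(x)\,ds,
\end{equation}
and let $v(t)=0$ for $t<0$. By \eqref{norm} and the inequalities of Minkowski and Burkholder, $v$ is well defined and has bounded $p$-th moments.

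Write $\|X\|_{p,R}$ for the norm in $L^p(\Omega\times B_R)$. For $\kappa\in[0,1]$, we say that a random field $X$ belongs to $\cB^\kappa_p$ if, for every $R$,
\[
\sup_{t\le T}\|X(t)\|_{p,R}+\sup_{t\le T}\sup_{0<|z|\le1}|z|^{-\kappa}\|D_zX(t)\|_{p,R}<\infty .
\]

\subsection{Regularity in space}

\begin{thm}\label{gain}
Let $0\le\kappa\le\tau$ and $\kappa'=\tau\wedge(\kappa+\tau/p)$. If $Z,\tilde Z\in\cB_p^\kappa$, then $v\in\cB_p^{\kappa'}$.
\end{thm}

\begin{proof}
Decreasing $\kappa$ if necessary, we may assume that $\kappa'=\kappa+\tau/p\le\tau$. Fix a smooth probability density $\phi$ supported in $B_1$. Set $\phi_h=h^{-3}\phi(\cdot/h)$ and $P_jF=\phi_{2^{-j}}*F$. Let $2^{-n-1}<|z|\le2^{-n}$ with $n\ge0$, and write $\cT=\cT_{r,z}$.

For $0\le j\le n$, the operator $\cT P_j$ has norm at most $C|z|^\tau$ on $L^2$, by Lemma \ref{ends}. It has norm at most $C(2^j|z|)^\tau$ on $L^\infty$, by Lemma \ref{key}. We apply the Riesz--Thorin theorem to $\cT P_j$ and to $\cT$. As operators from $L^p(\R^3)$ to $L^p(\R^3;\cH)$, they satisfy
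\begin{equation}\label{RT}
\|\cT P_j\|\le C|z|^\tau2^{j\tau(1-2/p)},\qquad\|\cT\|\le C|z|^{2\tau/p}.
\end{equation}

Take a smooth compactly supported $\chi$ equal to $1$ on $B_{R+T+1}$, and let $F=\chi Z(s)$. Then $\cT F=\cT Z(s)$ on $B_R$. Also $\|F-P_jF\|_{L^p(\Omega\times\R^3)}\le C2^{-j\kappa}$, uniformly in $s$. Decompose
\[
F=P_0^2F+\sum_{j=1}^n(P_j+P_{j-1})(P_j-P_{j-1})F+(F-P_n^2F).
\]
Applying \eqref{RT} path by path, we obtain
\[
\|\cT F\|_{L^p(\Omega\times\R^3;\cH)}
\le C|z|^\tau\sum_{j=0}^n2^{j(\tau-\kappa')}2^{-j\tau/p}+C|z|^{\kappa+2\tau/p}\le C|z|^{\kappa'},
\]
since $2^j\le1/|z|$. The inequalities of Burkholder and Minkowski now give
\[
\|D_zI(t)\|_{p,R}^2\le C\int_0^t\|\cT_{t-s,z}(\chi Z(s))\|^2_{L^p(\Omega\times\R^3;\cH)}\,ds\le C|z|^{2\kappa'}.
\]

For $J$, observe that $|D_z(G(r)*F)(x)|$ is the norm $\|\cT_{r,z}F(x)\|_\cH$ associated with $\Gamma(dx)=dx$ and $\mu=\delta_0$. This covariance has $\Theta(h)=h$ and so satisfies Assumption \ref{A}. The same estimate, with $\tilde Z$ in place of $Z$, gives $\|D_zJ(t)\|_{p,R}\le C|z|^{\kappa'}$.
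\end{proof}

\subsection{Regularity in time}

The wave equation expresses second differences in time through differences in space.

\begin{lemma}\label{second}
For $0<h\le1$, there is a signed measure $m_h$ on $[0,2h]\times B_h$, with total variation bounded uniformly in $h$, such that for each $(t,x)$, a.s.,
\[
v(t,x)-2v(t-h,x)+v(t-2h,x)=\int D_zv(t-q,x)\,m_h(dq,dz)+e_h(t,x),
\]
where $\|e_h(t,x)\|_{L^p(\Omega)}\le Ch^{\tau+1/2}$.
\end{lemma}

\begin{proof}
Let $g(r)=\phi_h*G(r)$ for $r>0$ and $g(r)=0$ otherwise. Then $\partial_r^2g=\Delta g+\delta_0(r)\phi_h$. Convolve this identity in $r$ with $\Lambda(q)=(h-|q-h|)_+$, whose second derivative is $\delta_0-2\delta_h+\delta_{2h}$. By the stochastic Fubini theorem,
\[
\phi_h*\big(v(t)-2v(t-h)+v(t-2h)\big)=\int\Lambda(q)\,\Delta\phi_h*v(t-q)\,dq+e_h(t),
\]
where
\[
e_h(t,x)=\int_0^t\Lambda(t-s)\Big(\langle\phi_h(x-\cdot)Z(s),dW_s\rangle+(\phi_h*\tilde Z(s))(x)\,ds\Big).
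\]
We have $\int\Lambda=h^2$, $\int\Delta\phi_h=0$ and $\int|\Delta\phi_h|=Ch^{-2}$. So the integral in $q$ has the required form, and so do the three differences $v-\phi_h*v$. Finally, $\|\phi_h\|_\cH\le C\Theta(h)/h$, whence $\|e_h(t,x)\|_{L^p(\Omega)}\le C(h^{1/2}\Theta(h)+h^2)$.
\end{proof}

\begin{thm}\label{time}
If $v\in\cB_p^\tau$, then $\|v(t)-v(\bar t)\|_{p,R}\le C|t-\bar t|^\tau$ for $t,\bar t\in[0,T]$.
\end{thm}

\begin{proof}
We use Marchaud's argument. Set $V(h)=\sup_{t\le T}\|v(t)-v(t-h)\|_{p,R}$, which is bounded. The identity
\begin{equation}\label{march}
2\big(v(t)-v(t-h)\big)=\big(v(t)-2v(t-h)+v(t-2h)\big)+\big(v(t)-v(t-2h)\big)
\end{equation}
and Lemma \ref{second} give $V(h)\le Ch^\tau+\frac12V(2h)$ for $h\le1$. Iterate until $2^jh>1$. Since $\tau<1$, this gives $V(h)\le Ch^\tau$.
\end{proof}

\section{Path properties of the solution}\label{s4}

\subsection{The mild equation}

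The solution of the homogeneous equation is given by Kirchhoff's formula
\[
w(t,x)=\int\big(v_0(x+tn)+t\,n\cdot\nabla v_0(x+tn)+t\,\tilde v_0(x+tn)\big)\,\vs_{0,1}(dn).
\]
If $\nabla v_0$ and $\tilde v_0$ are locally $\gamma$-H\"older, then so is $w$, jointly in $(t,x)$. We state our hypotheses in terms of $w$.

Equation \eqref{swe} means that $u=w+I+J$, with $Z=\sigma(u)$ and $\tilde Z=b(u)$ in \eqref{IJ}. We assume that $v_0$, $\nabla v_0$ and $\tilde v_0$ are bounded and continuous. Boundedness is no restriction for local statements: by finite speed of propagation, the data may be cut off outside a large ball. Picard iteration gives a unique predictable solution, which is $L^2(\Omega)$-continuous and satisfies
\begin{equation}\label{mom}
\sup_{t\le T,\ x\in\R^3}E|u(t,x)|^p<\infty\qquad\text{for all }p\ge2 .
\end{equation}
See \cite[Theorem 13]{D} for vanishing data and \cite[Theorem 4.3]{DQ} in general. The latter paper is written for densities; as noted in its Section 2.2, measures may be used as well.

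\subsection{Joint H\"older continuity}

\begin{thm}\label{main}
Suppose that Assumption \ref{A} holds and that $w$ is locally $\tau$-H\"older. For all $p\ge2$ and $R>0$, there is $C$ such that
\begin{equation}\label{besov}
E\int_{B_R}|u(t,x+z)-u(\bar t,x)|^p\,dx\le C\big(|t-\bar t|+|z|\big)^{\tau p}
\end{equation}
for $t,\bar t\in[0,T]$ and $z\in\R^3$. Moreover, $u$ has a version such that
\begin{equation}\label{holder}
E\,\|u\|^p_{C^\alpha([0,T]\times B_R)}<\infty
\end{equation}
for all $\alpha\in(0,\tau)$, $p\ge2$ and $R>0$.

In particular, for any $\Gamma$ satisfying Dalang's condition and any locally $\gamma$-H\"older $w$, \eqref{holder} holds for all $0<\alpha<\gamma\wedge\tau_*$.
\end{thm}

\begin{proof}
By \eqref{mom}, $u\in\cB_p^0$. If $u\in\cB_p^\kappa$, then $\sigma(u),b(u)\in\cB_p^\kappa$, and Theorem \ref{gain} shows that $v$ and $u=w+v$ belong to $\cB_p^{\kappa'}$. After $\lceil p\rceil$ steps we reach $v\in\cB_p^\tau$. With Theorem \ref{time}, and \eqref{mom} for $|z|>1$, this proves \eqref{besov}.

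Let $\mathcal O$ be the interior of $[0,T]\times B_R$. For $s<\tau$, \eqref{besov} gives
\[
E\int_{\mathcal O}\int_{\mathcal O}\frac{|u(P)-u(Q)|^p}{|P-Q|^{4+sp}}\,dP\,dQ<\infty .
\]
Choose $s$ and a large $p$ with $s-4/p\ge\alpha$. By the Sobolev embedding $W^{s,p}(\mathcal O)\subset C^{s-4/p}$, the field $u$ agrees a.e.\ with a field satisfying \eqref{holder}. The latter is a version of $u$, because $u$ is $L^2(\Omega)$-continuous. For the last assertion, take $\tau$ between $\alpha$ and $\gamma\wedge\tau_*$.
\end{proof}

From now on we use the continuous version whenever Theorem \ref{main} applies. For constant initial data, $u$ is stationary in $x$, and \eqref{besov} holds without the integral.

\subsection{The modulus of continuity}\label{ss43}

In this subsection Assumption \ref{B} holds and $w$ is locally $\tau$-H\"older. Set
\[
\psi(h)=h^\tau\sqrt{\log(e/h)},\qquad
\mathrm{osc}_{\mathcal O}(h)=\sup_{P,Q\in\mathcal O,\ |P-Q|\le h}|u(P)-u(Q)| .
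\]

\begin{thm}\label{upper}
Almost surely, $\sup_{0<h\le1}\mathrm{osc}_{\mathcal O}(h)/\psi(h)<\infty$ for every bounded $\mathcal O\subset[0,T]\times\R^3$.
\end{thm}

We begin with a standard fact.

\begin{lemma}\label{BC}
Let $n\ge1$, and let $\Pi_k$, $k\ge0$, be sets with at most $C2^{nk}$ elements.

(a) If for some $\ep>0$ and all $p$ we have $\max_{\pi\in\Pi_k}\|X^{k,\pi}\|_{L^p(\Omega)}\le C_p2^{-k\ep}$, then $\max_\pi|X^{k,\pi}|\to0$ a.s.

(b) If the $M^{k,\pi}$ are continuous martingales starting from $0$, then a.s.
\[
\limsup_k\ k^{-1/2}\max_\pi|M_T^{k,\pi}|\le\sqrt{2n}\,\limsup_k\ \max_\pi\langle M^{k,\pi}\rangle_T^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply the Borel--Cantelli lemma. For (a), use Markov's inequality with $p\ep>n$. For (b), use $P(|M_T|>\sqrt{2nqk},\ \langle M\rangle_T\le q)\le2e^{-nk}$ for each rational $q>0$.
\end{proof}

Let $a<\tau<\kappa<1$ be the exponents of Lemma \ref{op}. Set $\ep=(\kappa-\tau)/3$ and fix $\alpha$ with
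\begin{equation}\label{alpha}
\max\big(a,\ 2\tau-1,\ \tau(1-\ep/2)\big)<\alpha<\tau .
\end{equation}
Then $\alpha\ge\tau-\ep$ and $2\alpha\ge\tau$. The letter $K$ denotes a.s.\ finite random variables that do not depend on $k$ or on the points considered. By Theorem \ref{main}, on a bounded set,
\begin{equation}\label{mesh}
|u(P)-u(Q)|\le K2^{-k\tau}\qquad\text{if }|P-Q|\le C4^{-k}.
\end{equation}
Fix $R>T$ and define
\[
Y_k(t)=\sup\Big\{\rho^\tau\|D_zu(t)\|^2_{L^2(\vs_{x,\rho})}:\ \rho>0,\ |x|+\rho+t\le R,\ |z|\le2^{-k}\Big\}.
\]
Let $0\le s<t\le T$, $|y|+t\le R$ and $|z|\le2^{-k}$. The sphere $S(y,t-s)$ is admissible in the definition of $Y_k(s)$. Lemma \ref{riesz} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{qv}
\begin{split}
\|\cT_{t-s,z}Z(s)(y)\|_\cH^2&\le K4^{-k\tau}+CY_k(s),\\
|D_zJ(t,y)|^2&\le C\int_0^tY_k(s)\,ds .
\end{split}
\end{equation}
The main step is the following bound, in which no logarithm appears.

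\begin{prop}\label{spheres}
Almost surely, $Y_k(t)\le K4^{-k\tau}$ for all $k\ge0$ and $t\in[0,T]$.
\end{prop}

\begin{proof}
The spheres with $\rho<2^{-k\ep}$ contribute at most $K2^{-k(\ep\tau+2\alpha)}\le K4^{-k\tau}$, by \eqref{alpha} and Theorem \ref{main}.

The remaining parameters $(t,x,\rho,z)$ form a compact subset of $\R^8$. Cover it by a grid of closed cubes of side $4^{-k}$. In each cube that meets it, choose one of its points with minimal $t$. This gives a set $\Pi_k$ of at most $C2^{16k}$ points.

Fix $(t,x,\rho,z)\in\Pi_k$ and write $\|\cdot\|$ for the norm of $L^2(\vs_{x,\rho})$. Set $g_s(y)=\cT_{t-s,z}Z(s)(y)$ and $M_s(y)=\int_0^s\langle g_q(y),dW_q\rangle$ for $s\le t$. Then $M$ is an $L^2(\vs_{x,\rho})$-valued martingale with $M_t=D_zI(t)$. By It\^o's formula,
\begin{equation}\label{ito}
\|D_zI(t)\|^2=\int_0^t\!\!\int\|g_s(y)\|_\cH^2\,\vs_{x,\rho}(dy)\,ds+N,
\end{equation}
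where
\[
N=2\int_0^t\Big\langle\int M_s(y)g_s(y)\,\vs_{x,\rho}(dy),\ dW_s\Big\rangle .
\]
The variable $L=\sup_s\|Z(s)\|_{C^\alpha(B_{R+2})}$ has moments of all orders. Lemma \ref{riesz} gives $\|g_s(y)\|_\cH\le CL|z|^\alpha$, so $E\|M_s\|^p\le C_p|z|^{\alpha p}$ for all $p\ge2$. By Lemma \ref{op}, the integrand of $N$ has $\cH$-norm at most $CL\rho^{-1}|z|^\kappa\|M_s\|$. The inequalities of Burkholder and H\"older yield
\[
\|N\|_{L^p(\Omega)}\le C_p\,2^{-k(\kappa+\alpha-\ep)}\le C_p\,4^{-k\tau}2^{-k\ep}.
\]
By Lemma \ref{BC}(a), $|N|\le K4^{-k\tau}$ for all $k$ and all points of $\Pi_k$.

Together with \eqref{qv}, \eqref{ito} and the hypothesis on $w$, this gives
\[
\|D_zu(t)\|^2_{L^2(\vs_{x,\rho})}\le K4^{-k\tau}+C\int_0^tY_k(s)\,ds
\]
on $\Pi_k$. Parametrize all spheres by the unit sphere. By \eqref{mesh} and the minimality of $t$ in each cube, the inequality extends to the whole compact set, with larger $K$ and $C$. Hence $Y_k(t)\le K4^{-k\tau}+C\int_0^tY_k(s)\,ds$ for all $t$. Since $Y_k$ is bounded, Gronwall's lemma applies path by path.
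\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $|y|+t\le R$ and $|z|\le2^{-k}$. By \eqref{qv} and Proposition \ref{spheres}, $|D_zJ(t,y)|\le K2^{-k\tau}$, and $2^{k\tau}D_zI(t,y)$ is the terminal value of a martingale whose quadratic variation is at most $K$. Apply Lemma \ref{BC}(b) on a $4^{-k}$-net of the points $(t,y,z)$, and then use \eqref{mesh}. Since $R$ is arbitrary, we obtain $|D_zv(t,y)|\le K\psi(h)$ for $|z|\le h\le1$, $t\le T$ and $y$ in any bounded set.

Next apply Lemma \ref{second} on a $4^{-k}$-net of the points $(t,x,h)$ with $x$ in a ball and $2^{-k-1}\le h\le2^{-k}$. By Lemma \ref{BC}(a), $|e_h(t,x)|\le K2^{-k\tau}$ on these nets. Using \eqref{mesh} again, which also holds for $v$, we get
\[
|v(t,x)-2v(t-h,x)+v(t-2h,x)|\le K\psi(h)
\]
for all $t\le T$, $h\le1$ and $x$ in the ball. We now iterate \eqref{march} as in Theorem \ref{time}, using $\psi(2^jh)\le2^{j\tau}\psi(h)$. This gives $|v(t,x)-v(t-h,x)|\le K\psi(h)$. Since $u=w+v$, the theorem follows.
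\end{proof}

\section{Sharpness of the results}\label{s5}

The lower bounds are obtained by freezing the coefficient, a device familiar from the heat equation (see for instance \cite{FKM}). Here it is frozen on a time interval whose length does not shrink with the increment.

Fix $(t,x)$ with $t>0$ and let $0<\delta<t$. Set $t_0=t-\delta$ and $\zeta=\sigma(u(t_0,x))$. Then
\begin{equation}\label{freeze}
u(t,y)=\bar u(y)+\zeta X(y)+I_\delta(y)+J_\delta(y),
\end{equation}
where $\bar u$ is $\mathcal F_{t_0}$-measurable, $J_\delta$ is the drift integral over $[t_0,t]$, and
\[
X(y)=\int_{t_0}^t\langle G_{t-s,y},dW_s\rangle,\qquad
I_\delta(y)=\int_{t_0}^t\langle(Z(s)-\zeta)G_{t-s,y},dW_s\rangle .
\]
The Gaussian field $X$ is stationary and independent of $\mathcal F_{t_0}$.

For $|\xi|\ge1/\delta$ we have $\int_0^\delta\sin^2(r|\xi|)\,dr\ge\delta/4$. The mean of $|e^{iz\cdot\xi}-1|^2$ over $z\in B_h$ is at least $c\min(1,h^2|\xi|^2)$. Hence, for each $h$, there is a deterministic $z\in B_h$ with
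\begin{equation}\label{var}
E|D_zX(y)|^2\ge c\,\delta\big(\Theta(h)^2-h^2\mu(B_{1/\delta})\big),
\end{equation}
where $c>0$ is an absolute constant.

\subsection{The exponent}

\begin{thm}\label{necessity}
Let $\Gamma$ satisfy Dalang's condition. Let $\alpha\in(0,1]$ be such that $\sup_{h\le1}h^{-\alpha}\Theta(h)=\infty$, which is the case if $\alpha>\tau_*$. Fix $(t,x)$ with $t>0$. Almost surely on $\{\sigma(u(t,x))\neq0\}$,
\begin{equation}\label{notbesov}
\sup_{0<|z|\le\delta}|z|^{-\alpha}\|D_zu(t)\|_{L^2(B_\delta(x))}=\infty\qquad\text{for every }\delta>0 .
\end{equation}
In particular, $u(t,\cdot)$ is not $\alpha$-H\"older in any neighborhood of $x$.
\end{thm}

Thus, if $\sigma$ does not vanish and $w$ is locally Lipschitz, Assumption \ref{A} is necessary and sufficient for \eqref{besov}.

\begin{proof}
Let $\xi$ be a centered Gaussian vector in a Hilbert space, with covariance eigenvalues $\lambda_i$. For any vector $m$ and any $y>0$,
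\begin{equation}\label{small}
\begin{split}
P(\|m+\xi\|\le y)&\le e^{1/2}\,Ee^{-\|m+\xi\|^2/(2y^2)}\\
&\le2\prod_i(1+\lambda_i/y^2)^{-1/2}\le\frac{2y}{(E\|\xi\|^2)^{1/2}} .
\end{split}
\end{equation}
We use this in $L^2(B_\delta(x))$ with normalized Lebesgue measure, whose norm we denote by $\|\cdot\|$.

Choose $h_n\to0$ with $h_n^{-\alpha}\Theta(h_n)\to\infty$, so that $h_n=o(\Theta(h_n))$. By \eqref{var}, there are $z_n\in B_{h_n}$ with $E\|D_{z_n}X\|^2\ge c\delta\,\Theta(h_n)^2/2$ for large $n$. Let $\ep(\delta)$ be the supremum of $\|Z(s,y)-\zeta\|_{L^2(\Omega)}$ over $[t_0,t]\times B_{3\delta}(x)$. It tends to $0$ with $\delta$. Apply the first bound of Lemma \ref{ends} to $(Z(s)-\zeta)1_{B_{3\delta}(x)}$, and, with $\mu=\delta_0$, to $\tilde Z(s)1_{B_{3\delta}(x)}$. For $h_n\le\delta$ this gives
\[
E\|D_{z_n}I_\delta\|^2\le C\delta\,\ep(\delta)^2\Theta(h_n)^2,\qquad E\|D_{z_n}J_\delta\|^2\le C\delta^2h_n^2 .
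\]

Fix $\eta>0$ and set $y_n=\eta^2\sqrt\delta\,\Theta(h_n)$. We apply \eqref{small} to $D_{z_n}(\bar u+\zeta X)$, conditionally on $\mathcal F_{t_0}$ and with $y=2y_n$. We apply Chebyshev's inequality to the other two terms of \eqref{freeze}. The result is
\[
\limsup_nP\big(\|D_{z_n}u(t)\|\le y_n,\ |\zeta|\ge\eta\big)\le C\eta+C\ep(\delta)^2\eta^{-4},
\]
with $C$ independent of $\delta$ and $\eta$.

Let $A_\delta$ be the event that the supremum in \eqref{notbesov} is finite. On $A_\delta$, we have $\|D_{z_n}u(t)\|\le y_n$ for all large $n$. By Fatou's lemma, $P(A_\delta,\ |\zeta|\ge\eta)$ satisfies the same bound. As $\delta\downarrow0$, $A_\delta$ increases to an event $A$, and $\zeta\to\sigma(u(t,x))$ in probability. Hence $P(A,\ |\sigma(u(t,x))|>2\eta)\le C\eta$. Let $\eta\downarrow0$.
\end{proof}

\subsection{The modulus}

\begin{thm}\label{lower}
Suppose that Assumption \ref{B} holds and that $w$ is locally $\tau$-H\"older. Almost surely, for every bounded open $\mathcal O\subset(0,T)\times\R^3$ on which $\sigma(u)$ is not identically zero,
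\[
0<\liminf_{h\downarrow0}\frac{\mathrm{osc}_{\mathcal O}(h)}{h^\tau\sqrt{\log(1/h)}}
\le\limsup_{h\downarrow0}\frac{\mathrm{osc}_{\mathcal O}(h)}{h^\tau\sqrt{\log(1/h)}}<\infty .
\]
\end{thm}

\begin{proof}
The upper bound is Theorem \ref{upper}. For the lower bound, take $(t,x)$ and $\delta$ rational in \eqref{freeze}. The constants and the variables $K$ below do not depend on $\delta$. Let $h=2^{-k}$. By \eqref{var} and Example \ref{ex}(a), for large $k$ there is $z\in B_h$ with
\[
V:=E|D_zX(y)|^2\ge c\,\delta h^{2-\beta}.
\]

Formula \eqref{auto} below, with constant weight, shows that the covariance function of $X$ is $f*\Psi$, where $\Psi(y)=(\delta-|y|/2)_+/(8\pi|y|)$. We have $|\nabla\Psi(y)|\le C\delta|y|^{-2}$. By \eqref{fb}, on bounded sets,
\[
|\nabla^2(f*\Psi)(y)|\le C\delta\int|y-y'|^{-\beta-1}|y'|^{-2}dy'=C\delta|y|^{-\beta}.
\]
For $y,y'\in B_\delta(x)$ with $|y-y'|\ge2h$, the covariance of $D_zX(y)$ and $D_zX(y')$ is therefore at most $C\delta h^2|y-y'|^{-\beta}$. This is at most $V/2$ when $|y-y'|\ge Lh$, for a large constant $L$.

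For large $k$, choose $Lh$-separated points $y_1,\dots,y_N\in B_\delta(x)$ with $e^k\le N\le8^k$. Sudakov's inequality gives $E\max_iD_zX(y_i)\ge2c'\sqrt{Vk}$. Gaussian concentration then gives
\[
P\big(\max_i|D_zX(y_i)|\le c'\sqrt{Vk}\big)\le e^{-c'^2k/2}.
\]
By Anderson's inequality, a deterministic shift cannot increase this probability (see \cite{Li} for these three inequalities). We condition on $\mathcal F_{t_0}$ and apply the Borel--Cantelli lemma. Almost surely, for large $k$,
\begin{equation}\label{gauss}
\max_i|D_z(\bar u+\zeta X)(y_i)|\ge c\,|\zeta|\sqrt\delta\ 2^{-k\tau}\sqrt k .
\end{equation}

Use the notation of Section \ref{ss43} with $R=|x|+2T$. Lemma \ref{riesz}, applied to $Z(s)-\zeta$, and Proposition \ref{spheres} bound the quadratic variation of $D_zI_\delta(y_i)$ by
\[
\int_{t_0}^t\big(K\delta^{2\alpha}4^{-k\tau}+C\delta^\tau Y_k(s)\big)\,ds\le K\delta^{1+\tau}4^{-k\tau}.
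\]
As in \eqref{qv}, $|D_zJ_\delta(y_i)|\le K2^{-k\tau}$. Lemma \ref{BC}(b) and \eqref{gauss} now give
\[
\liminf_k\frac{\max_i|D_zu(t,y_i)|}{2^{-k\tau}\sqrt k}\ge\sqrt\delta\,\big(c|\zeta|-K\delta^{\tau/2}\big).
\]
This holds a.s.\ for all rational $(t,x)$ and $\delta$. By continuity, $\mathcal O$ contains a rational point with $\sigma(u(t,x))\ne0$. For small $\delta$ the right-hand side is positive and $\{t\}\times B_{2\delta}(x)\subset\mathcal O$. Since $\mathrm{osc}_{\mathcal O}$ is monotone, the bound extends from dyadic $h$ to all $h$.
\end{proof}

\subsection{The dimension}

In higher dimensions a Lipschitz coefficient can create a spherical singularity that focuses. Focusing is the classical obstruction to $L^p$ estimates for waves \cite{Lit}.

Let $d\ge4$, $T=2$ and $\Gamma(dx)=|x|^{-\beta}dx$ with $0<\beta<2$, so that $\tau_*=1-\beta/2$. Take $\sigma(u)=u_+$ and $b=0$. Let $v_0,\tilde v_0\in C_c^\infty(\R^d)$ be equal to $|x|^2-1$ and $2$ on $B_4$. By \cite[Theorem 9]{DM}, \eqref{swe} has a unique square integrable solution with values in $L^2(\R^d)$.

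\begin{thm}\label{high}
Let $\alpha\ge0$. Suppose that $\|u(t,x)-u(t,y)\|_{L^2(\Omega)}\le C|x-y|^\alpha$ for all $t\in[1,2]$ and a.e.\ $x,y\in B_1$. Then $\alpha\le(11-2d)/4$.
\end{thm}

So the analogue of Theorem \ref{main} is false for $d=4$ when $\beta<\frac12$, and for $d=5$ when $\beta<\frac32$. For $d\ge6$ the second moments of $u$ are not even locally bounded.

\begin{proof}
Let $q=(-\Delta)^d(q_0*q_0)$, where $q_0\neq0$ is smooth, radial and supported in $B_{1/2}$. Then $\hat q\ge0$, and $\hat q$ vanishes at $0$ to order at least $2d$. Set $\vartheta=(d+3)\pi/4$ and
\[
H(c)=\int\hat q(\xi)|\xi|^{-(d+5)/2}\sin(c|\xi|+\vartheta)\,d\xi .
\]
Since $H(0)$ and $H'(0)$ are not both zero, we can fix $c_0\in[0,1]$ with $H(c_0)\ne0$. For large $\lambda$, set
\[
q_\lambda=\lambda^dq(\lambda\,\cdot),\quad t=1+c_0/\lambda,\quad\rho=t+1/\lambda,\quad g_s=G(t-s)*q_\lambda .
\]
Then $g_s$ is supported in $B_{\rho-s}$ and $\|g_s\|_{L^2}^2\le C\lambda^{d-2}$. We consider times $s\le\lambda^{-1/2}$.

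On $B_{\rho-s}$ we have $w(s,x)=|x|^2-r_s^2$, where $r_s=(1-2s-ds^2)^{1/2}=1-s+O(s^2)$. In this ball, $w_+(s)$ is $O(1/\lambda)$ and is supported in a shell of thickness $O(1/\lambda)$. Let $m(s)=E\|u(s)-w(s)\|^2_{L^2(B_{\rho-s})}$. Finite speed of propagation and the $L^2$ bound for the stochastic integral \cite[Theorem 6]{DM} give $m(s)\le C\int_0^s(\lambda^{-3}+m(s'))\,ds'$. Hence $m(s)\le Cs\lambda^{-3}$, and
\begin{equation}\label{err}
E\Big|\int g_s\,\big(u_+(s)-w_+(s)\big)\,dx\Big|^2\le Cs\lambda^{d-5}.
\end{equation}

The function $g_s$ annihilates quadratic polynomials, so $\int g_sw_+(s)\,dx=\int g_s\,(r_s^2-|x|^2)_+\,dx$. The Fourier transform of $(r_s^2-|x|^2)_+$ is a constant times $(r_s/|\xi|)^{d/2+1}J_{d/2+1}(r_s|\xi|)$, where $J_{d/2+1}$ is the Bessel function. By its asymptotic expansion, this equals
\[
c_d\,r_s^{(d+1)/2}|\xi|^{-(d+3)/2}\big(\cos(r_s|\xi|-\vartheta)+O(|\xi|^{-1})\big),\qquad c_d>0 .
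\]
Use Plancherel's identity, replace $\xi$ by $\lambda\xi$, and write the product of sine and cosine as a sum of two sines. The term with phase $\lambda(t-s+r_s)|\xi|-\vartheta$ tends to $0$ by the Riemann--Lebesgue lemma. The other has phase $(c_0+O(\lambda s^2))|\xi|+\vartheta$. Thus, uniformly in $s\le\lambda^{-1/2}$,
\[
\lambda^{(5-d)/2}\int g_sw_+(s)\,dx=c_d'H(c_0)+O(\lambda s^2)+o(1),\qquad c_d'>0 .
\]
With \eqref{err}, there is $\eta>0$ such that $E|\int g_su_+(s)\,dx|^2\ge c\lambda^{d-5}$ for $s\le\eta\lambda^{-1/2}$ and large $\lambda$.

For $F$ supported in $B_3$ we have $|\int F|\le C\|F\|_\cH$. To see this, pair $F$ with a test function equal to $1$ on $B_3$ and apply the Cauchy--Schwarz inequality, using $\mu(d\xi)=c|\xi|^{\beta-d}d\xi$. Therefore
\[
\mathrm{Var}\int q_\lambda u(t)\,dx=\int_0^tE\|g_su_+(s)\|_\cH^2\,ds\ge c\lambda^{d-11/2}.
\]
Since $\int q_\lambda=0$, the hypothesis bounds the left-hand side by $C\lambda^{-2\alpha}$. Let $\lambda\to\infty$.
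\end{proof}

\section{Estimates on weighted spherical measures}\label{s6}

We return to $d=3$. Let $A$ be a continuous function on the unit sphere and let $\nu=A((\cdot-x)/r)\,G_{r,x}$. Then $\nu*\check\nu$ has a density $\Phi$, which vanishes for $|y|>2r$. For $r=1$ and $0<|y|<2$,
\begin{equation}\label{auto}
\Phi(y)=\frac1{8\pi|y|}\int_0^{2\pi}A(n_+)A(n_-)\,\frac{d\omega}{2\pi},
\end{equation}
where, for any orthonormal basis $e_1,e_2$ of $y^\perp$,
\[
n_\pm=\pm\frac y2+\sqrt{1-\frac{|y|^2}4}\,(e_1\cos\omega+e_2\sin\omega).
\]
Indeed, if $n,n'$ are independent and uniform on the unit sphere, then $|n-n'|^2$ is uniform on $[0,4]$. So $n-n'$ has density $1/(8\pi|y|)$ on $B_2$. Given $n-n'=y$, the midpoint of $n$ and $n'$ is uniform on a circle in $y^\perp$, by rotation invariance. For general $r$, the density is $r^{-1}\Phi(y/r)$. The case $A\equiv1$ is used in \cite{HHN}.

\begin{lemma}\label{Phi}
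Suppose that the support of $A$ has diameter at most $1$. The following bounds hold with constants independent of $r$.

(a) If $0<\ell\le1$ and $\|A\|_{C^j}\le M\ell^{-j}$ for $j=0,1,2$, then for these $j$ and $y\ne0$,
\[
|\nabla^j\Phi(y)|\le CM^2\ell^{-j}|y|^{-1-j}.
\]

(b) If $0<\alpha<1$ and $\|A\|_{C^\alpha}\le M$, then $|\Phi(y)|\le CM^2/|y|$, and
\[
|D_z\Phi(y)|\le CM^2|z|^\alpha|y|^{-1-\alpha}\qquad\text{for }|y|\ge4|z| .
\]
\end{lemma}

\begin{proof}
The bounds are invariant under scaling, so let $r=1$. Then $\Phi$ vanishes outside $B_1$. Fix $y_0\ne0$ and consider the ball $|y-y_0|\le|y_0|/4$. If $|y_0|>4/3$, then $\Phi$ vanishes on it. Otherwise it is contained in $B_{5/3}$, where the square root in $n_\pm$ is smooth. On this ball we can choose $e_1,e_2$ smoothly, with $|\nabla^je_i|\le C|y_0|^{-j}$: make one choice for a unit vector $y_0$, then rotate and dilate it. Hence $|\nabla^jn_\pm|\le C|y_0|^{-j}$ for $j=1,2$, uniformly in $\omega$. Part (a) follows from \eqref{auto} by the chain rule. Part (b) follows from $|n_\pm(y_0+z)-n_\pm(y_0)|\le C|z|/|y_0|$.
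\end{proof}

Fix a finite smooth partition of unity on the unit sphere whose supports have diameter at most $1$. It splits $FG_{r,x}$ into finitely many measures $\nu$ as in Lemma \ref{Phi}. To bound the first term of \eqref{split}, it suffices to bound each $\|D_z\nu\|_\cH$. By \eqref{norm},
\begin{equation}\label{D2}
\|D_z\nu\|_\cH^2=\lim_{\ep\downarrow0}\int\Gamma_\ep(y)\big(2\Phi(y)-\Phi(y+z)-\Phi(y-z)\big)\,dy .
\end{equation}

\begin{lemma}\label{key}
Suppose that Assumption \ref{A} holds. Let $0<|z|\le\ell\le1$, and let $F\in C^2(\R^3)$ satisfy $\|\nabla^jF\|_\infty\le M\ell^{-j}$ for $j=0,1,2$. Then
\[
\sup_{r\le T,\ x\in\R^3}\|\cT_{r,z}F(x)\|_\cH\le CM(|z|/\ell)^\tau .
\]
\end{lemma}

\begin{proof}
Set $\theta=|z|/\ell\in[|z|,1]$. By Lemma \ref{pos}, the second term of \eqref{split} is at most $CM\theta$.

Let $Q(y)$ be the second difference in \eqref{D2}. It vanishes outside $B_{T+1}$. We apply Lemma \ref{Phi}(a). For $|y|\le2\theta$, the case $j=0$ gives
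\[
|Q(y)|\le CM^2\big(U_\theta(y)+U_\theta(y+z)+U_\theta(y-z)\big).
\]
For $2^i\theta<|y|\le2^{i+1}\theta$ with $i\ge1$, we have $|y|>2|z|$, and the case $j=2$ gives
\[
|Q(y)|\le CM^2\theta^2|y|^{-3}\le CM^24^{-i}U_{2^i\theta}(y).
\]
By Lemma \ref{pos}, and since $\tau<1$,
\[
\|D_z\nu\|_\cH^2\le CM^2\sum_{i\ge0,\ 2^i\theta\le T+1}4^{-i}\,\Theta(2^i\theta)^2\le CM^2\theta^{2\tau}.\qedhere
\]
\end{proof}

\begin{lemma}\label{riesz}
Suppose that Assumption \ref{B} holds, and let $(2\tau-1)_+<\alpha<1$. For a locally $\alpha$-H\"older function $F$, set $M=\sup_{S(x,r)}|F|+r^\alpha[F]$, where $[F]$ is its $\alpha$-H\"older semi-norm on $S(x,r)$. For $r\le T$ and $|z|\le1$,
\[
\|\cT_{r,z}F(x)\|_\cH^2\le CM^2|z|^{2\tau}+Cr^{2\tau}\|D_zF\|^2_{L^2(\vs_{x,r})}.
\]
\end{lemma}

\begin{proof}
On bounded sets, $\Gamma_\ep(y)\le C|y|^{-\beta}$ uniformly in $\ep\le1$, and $\Gamma_\ep\to f$ away from $0$. We may therefore pass to the limit in \eqref{norm} and \eqref{D2}.

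Since $\beta<2$, we have $\int|y-y'|^{-\beta}\vs_{x,r}(dy')=Cr^{-\beta}$ for $y\in S(x,r)$. Schur's test gives
\[
\|(D_zF)G_{r,x}\|_\cH^2\le Cr^{2-\beta}\|D_zF\|^2_{L^2(\vs_{x,r})}.
\]

A change of variables in \eqref{D2} gives $\|D_z\nu\|_\cH^2=\int D_zf\,D_z\Phi\,dy$. We use \eqref{fb} and Lemma \ref{Phi}(b). On $\{|y|\le4|z|\}$, expand the product. By scaling, each of the four terms contributes at most $CM^2|z|^{2-\beta}$, because $\beta+1<3$. The rest of the integral is at most
\[
CM^2|z|^{1+\alpha}\int_{|y|>4|z|}|y|^{-\beta-2-\alpha}dy=CM^2|z|^{2-\beta},
\]
because $\alpha>1-\beta$. We conclude with \eqref{split}.
\end{proof}

The last lemma shows that averaging over a second sphere gives a power of $|z|$ strictly larger than $\tau$.

\begin{lemma}\label{op}
Suppose that Assumption \ref{B} holds. Fix $a$ and $\kappa$ with
\[
(\tau-\tfrac12)_+<a<\tau\wedge\tfrac12,\qquad\tau<\kappa<a+\tfrac12,
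\]
and let $a<\alpha<1$ and $R>0$. If $|x|+\rho+r\le R$, $|z|\le1$ and $g\in L^2(\vs_{x,\rho})$, then
\[
\Big\|\int g(y)\,\cT_{r,z}F(y)\,\vs_{x,\rho}(dy)\Big\|_\cH\le C\rho^{-1}|z|^\kappa\|F\|_{C^\alpha(B_{R+2})}\|g\|_{L^2(\vs_{x,\rho})}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=g\vs_{x,\rho}$ and $V=D_{-z}(G(r)*\lambda)$. The integral equals $FV$, and $V$ is supported in $B_{R+1}$. We have $|\hat V(\xi)|\le C|z|^\kappa(1+|\xi|)^{\kappa-1}|\hat\lambda(\xi)|$. Set $m=1+a-\kappa\in(\frac12,1)$. Since $3-2m<2$, Schur's test on the sphere gives
\[
\int\frac{|\hat\lambda(\xi)|^2}{|\xi|^{2m}}\,d\xi=C\iint\frac{\lambda(dy)\lambda(dy')}{|y-y'|^{3-2m}}\le C\rho^{2m-3}\|g\|^2_{L^2(\vs_{x,\rho})}.
\]
In particular $G(r)*\lambda$ and $V$ belong to $L^2(\R^3)$. In the Sobolev space $H^{-a}$ we obtain
\[
\|V\|_{H^{-a}}\le C\rho^{-1}|z|^\kappa\|g\|_{L^2(\vs_{x,\rho})}.
\]

Let $\chi$ be a smooth cutoff equal to $1$ on $B_{2R+2}$. By \eqref{fb}, $\chi f\in W^{1,1}(\R^3)$, so $|\widehat{\chi f}(\xi)|\le C(1+|\xi|)^{-1}$. Hence
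\[
\|FV\|_\cH^2=(2\pi)^{-3}\int\widehat{\chi f}\,|\widehat{FV}|^2d\xi\le C\|FV\|^2_{H^{-1/2}}\le C\|FV\|^2_{H^{-a}}.
\]
Finally, since $a<\alpha$, multiplication by a compactly supported $C^\alpha$ function is bounded on $H^a$, as one sees from the Gagliardo norm. By duality it is bounded on $H^{-a}$. Cutting $F$ off outside $B_{R+1}$, we get $\|FV\|_{H^{-a}}\le C\|F\|_{C^\alpha(B_{R+2})}\|V\|_{H^{-a}}$.
\end{proof}

\end{document}
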